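\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier--Mukai isomorphisms of moduli spaces in dimension at least three}
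\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On an abelian or K3 surface, a Fourier--Mukai functor often identifies two
moduli spaces of stable sheaves. Yoshioka [Y1] proved this for sheaves of
twisted degree $1$, and for $\mu$-stable bundles of twisted degree $0$.
He deduced Dekker's theorem [D] that many such spaces deform to products of
an abelian surface and a Hilbert scheme of points.
The case of surfaces is now well understood ([Y2], [YY], [BM]).

Much less is known in higher dimension, where the middle cohomology of a
stable sheaf is not controlled by stability and Riemann--Roch.
Mukai ([Mu2], [Mu3]) found components of moduli spaces consisting of Picard
sheaves, and of kernels of maps from a homogeneous bundle to one point.
On abelian threefolds, Fourier--Mukai functors act on Bridgeland stability
conditions ([MP], [BMS]), and their effect on Donaldson--Thomas invariants
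was determined in [OPT].

In this note we identify whole Gieseker moduli spaces in higher dimension.
The first result (Theorem \ref{thm:0}) concerns twisted degree $0$. It holds
for every abelian variety $X$ of dimension $g\geq3$, every polarization and
every locally free Fourier--Mukai kernel. For the Poincar\'e bundle it reads
\[
 M_X(a,0,\dots,0,-b)\;\cong\;M_{\widehat X}(b,0,\dots,0,-a)
 \qquad\text{for all }a,b\geq1 .
\]
Mukai's kernels are the case $b=1$. The result extends to other varieties
with trivial canonical bundle, as an isomorphism of unions of connected
components (Theorem \ref{thm:general}).

The second result (Theorem \ref{thm:1}) extends both cases of the main
theorem of [Y1] to those classes of twisted degree $1$ which are the
difference of a simple semi-homogeneous class and a multiple of the class of
the kernel. For instance, on a principally polarized abelian threefold with
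$\NS(X)=\mathbb Z\Theta$,
\[
 M_X(\ell q^3e^{\Theta/q}-1)\;\cong\;\widehat X\times\Hilb^\ell_X
 \qquad(\ell,q\geq1,\ \ell q>1).
\]
On the other hand, the deformation equivalences known for surfaces fail
for every $g\geq3$ (Example \ref{ex:dekker}).

These results fall well short of the theory on surfaces. They concern only
Chern characters in the span of two semi-homogeneous classes. Moreover, in
twisted degree $1$ and for $g\geq4$ we obtain a union of connected components,
and we do not know whether there are others.

The arguments with minimal degree come from [Y1] and [Y3, Lem.~2.1].
The stability of pairs in Section 2 is modelled on King's [K].
Walls with two semi-homogeneous constituents were studied in [OPT].

\vspace{1pc}

{\it Notation.}
All varieties are defined over $\mathbb C$. We write $\omega$ for the class
of a point. For an ample class $L$ on $X$, $\cM_X(v)$ is the stack of Gieseker
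semi-stable sheaves with Chern character $v\in H^{ev}(X,\mathbb Q)$, and
$M_X(v)$ is its projective moduli scheme. The category of sheaves of finite
length on $X$ is denoted by $\cT_X$.

\section{The case of degree $0$}

\subsection{Preliminaries}

Let $X$ and $Y$ be smooth polarized varieties of dimension $g\geq3$ with
trivial canonical bundles. Let $\cP$ be a vector bundle of rank $m$ on
$X\times Y$ which is the kernel of an equivalence
$\mathbf D(Y)\to\mathbf D(X)$. We put
\[
 P_y:=\cP_{|X\times\{y\}},\quad P^x:=\cP_{|\{x\}\times Y},\quad
 v_0:=\ch(P_y),\quad w_0:=\ch(P^x),
\]
and we assume that all $P_y$ and all $P^x$ are $\mu$-stable.
For abelian varieties this is automatic, as recalled in \ref{ss:ab}.

The inverse equivalence and its composition with the dual are
\begin{align*}
 \cF(E)&:=\mathbf Rp_{Y*}(\cP^\vee\otimes p_X^*E)[g],\\
 \cG(E)&:=\cF(E)^\vee[g]=\mathbf R\Hom_{p_Y}(p_X^*E,\cP)[g].
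\end{align*}
We define $\widehat\cG$ like $\cG$, with $X$ and $Y$ exchanged. Since
\[
 \Hom(F,\cG(E))=\Hom(E\boxtimes F,\cP[g])=\Hom(E,\widehat\cG(F)),
\]
the functor $\widehat\cG$ is inverse to the anti-equivalence $\cG$. We have
\begin{equation}\label{eq:points}
 \cF(P_y)=\cG(P_y)=\mathbb C_y,\qquad \cG(\mathbb C_x)=P^x .
\end{equation}

These functors commute with base change, and a perfect complex whose
derived fibres are sheaves is a flat family of sheaves [Br, Lem.~4.3].
So if a shift of $\cF$ or $\cG$ gives a bijection between the
$\mathbb C$-points of two open substacks of the stacks of coherent sheaves,
then it gives an isomorphism of these substacks. We may therefore argue
with one sheaf at a time.

Let $\cH_X$ be the category of successive extensions of the bundles $P_y$,
and $\cH_Y$ that of the bundles $P^x$. The length of $H\in\cH_X$ is
$\rk(H)/m$. A \emph{subobject} of $H$ is a subsheaf $H'$ such that
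$H'$ and $H/H'$ lie in $\cH_X$. By \eqref{eq:points}, $\cF$ gives an exact
equivalence $\cH_X\to\cT_Y$, and $\cG$ gives exact anti-equivalences
\begin{equation}\label{eq:swap}
 \cH_X\to\cT_Y,\qquad \cT_X\to\cH_Y .
\end{equation}
All of them preserve lengths. We write $\mu_0$ for the slope of $P_y$.

\begin{lem}\label{lem:sub}
Let $H\in\cH_X$. A saturated subsheaf $F\subset H$ of slope $\mu_0$ is a
subobject.
\end{lem}

\begin{proof}
We use induction on the length of $H$. Choose a subobject $P=P_y$ of $H$.
Since $F$ and $H/P$ are $\mu$-semi-stable of slope $\mu_0$, the sheaf
$F\cap P$ is zero or has slope $\mu_0$. It is saturated in $P$, so it is
$0$ or $P$. If it is $P$, we apply the induction hypothesis to
$F/P\subset H/P$.

Otherwise $F$ embeds in $H/P$. By semi-stability, it agrees with its
saturation there outside codimension $2$. As $F$ is reflexive, it is
saturated in $H/P$. By induction $F$ and $(H/P)/F$ lie in $\cH_X$, and
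$H/F$ is an extension of $(H/P)/F$ by $P$.
\end{proof}

\subsection{Stable pairs}

Let $a,b\geq1$. A \emph{pair of type} $(a,b)$ on $X$ is a map
$\phi:H\to Q$, where $H\in\cH_X$ has length $a$ and $Q\in\cT_X$ has
length $b$. A subpair consists of a subobject $H'\subset H$ and a subsheaf
$Q'\subset Q$ with $\phi(H')\subset Q'$. We call $\phi$ \emph{semi-stable}
if the lengths $(a',b')$ of every subpair satisfy
\begin{equation}\label{eq:king}
 a'b\leq ab' .
\end{equation}
We call it \emph{stable} if moreover equality holds only for $(0,0)$ and
$(H,Q)$. The subpair $(H,\phi(H))$ shows that a semi-stable pair is
surjective.

\begin{lem}\label{lem:king}
A surjective pair $\phi$ is (semi-)stable if and only if $E:=\ker\phi$ is
Gieseker (semi-)stable.
\end{lem}

\begin{proof}
The sheaf $E$ is $\mu$-semi-stable. Hence we need only test saturated
subsheaves $F\subset E$ of slope $\mu_0$ with $0<\rk F<\rk E$.
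By Lemma \ref{lem:sub}, these are exactly the sheaves $H'\cap E$, where
$H'$ is a subobject of length $a'$ with $0<a'<a$.

Let $h$ be the Hilbert polynomial of $P_y$ and $b'$ the length of
$\phi(H')$. The Hilbert polynomials of $H'\cap E$ and $E$ are $a'h-b'$ and
$ah-b$. So Gieseker's inequality for $H'\cap E$ is \eqref{eq:king} for
$(H',\phi(H'))$. Enlarging $Q'$ only increases the right side of
\eqref{eq:king}. A nonzero subpair with $H'=0$ satisfies the strict
inequality, and $H'=H$ forces $Q'=Q$.
\end{proof}

Let $\cM^\flat_X(a,b)\subset\cM_X(av_0-b\omega)$ be the locus of sheaves $E$
with $E^{\vee\vee}\in\cH_X$. For such a sheaf, $E^{\vee\vee}/E$ has Chern
character $b\omega$, so it has length $b$. By Lemma \ref{lem:king}, the
points of $\cM^\flat_X(a,b)$ correspond bijectively to the isomorphism
classes of semi-stable pairs of type $(a,b)$.

\begin{prop}\label{prop:dual}
The functor $\cG[-1]$ gives a bijection
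$\cM^\flat_X(a,b)\to\cM^\flat_Y(b,a)$ which identifies the stable sheaves on
the two sides. Stable sheaves exist for all $a,b\geq1$.
\end{prop}

\begin{proof}
(1) Let $\phi:H\to Q$ be a pair of type $(a,b)$. By \eqref{eq:swap},
$\cG(\phi):\cG(Q)\to\cG(H)$ is a pair of type $(b,a)$ on $Y$. Its subpairs
are exactly
\[
 (\cG(Q/Q'),\ \cG(H/H')),
\]
where $(H',Q')$ runs through the subpairs of $\phi$. For such a subpair the
required inequality is $(b-b')a\leq b(a-a')$, which is \eqref{eq:king}.
Thus $\phi$ is (semi-)stable if and only if $\cG(\phi)$ is.

(2) Suppose that $\phi$ is semi-stable with kernel $E$. Then $\cG(\phi)$ is
surjective by (1). The triangle $\cG(Q)\to\cG(H)\to\cG(E)$ gives
$\cG(E)[-1]=\ker\cG(\phi)$. The same applies to $\widehat\cG$, which
provides the inverse.

(3) Take $H=\bigoplus_{i=1}^aP_{y_i}$ and
$Q=\bigoplus_{j=1}^b\mathbb C_{x_j}$ with distinct $y_i$ and distinct $x_j$.
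Choose $\phi$ so that all its $ab$ components are nonzero. The subobjects of
$H$ are the partial sums, and each nonzero one maps onto $Q$.
Hence $\phi$ is stable.
\end{proof}

\subsection{Abelian varieties}\label{ss:ab}

From now until Section 4, $X$ and $Y$ are abelian varieties.
We recall some results of [Mu1]. A simple bundle $S$ on $X$ is
semi-homogeneous if and only if $\dim\Ext^1(S,S)=g$. In that case the
pull-back of $S$ by some isogeny is a direct sum of copies of one line
bundle. It follows that $\ch(S)=\rk(S)e^{\delta(S)}$, where
$\delta(S):=c_1(S)/\rk(S)$. It also follows that $S$ is $\mu$-polystable
[HL, Lem.~3.2.3], and hence $\mu$-stable, for every polarization.
This applies to $P_y$ and $P^x$.

If $S$ and $T$ are simple semi-homogeneous bundles and
$\delta(T)-\delta(S)$ is ample, then pulling back by an isogeny gives
\begin{equation}\label{eq:index}
 \Ext^i(S,T)=0\quad(i\neq0),\qquad \Ext^i(T,S)=0\quad(i\neq g).
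\end{equation}
Let $\cH(S)$ be the category of successive extensions of the bundles
$S\otimes\xi$ with $\xi\in\Pic^0(X)$.

We shall use the following theorem ([S, Thm.~2] together with [UY]).
A reflexive $\mu$-semi-stable sheaf with
$c_1\cdot L^{g-1}=\ch_2\cdot L^{g-2}=0$ is a successive extension of
irreducible unitary flat bundles. On an abelian variety these bundles are
the elements of $\Pic^0$.

\begin{prop}\label{prop:flat}
Let $S$ be a simple semi-homogeneous bundle and $\delta=\delta(S)$. Let $E$ be a
torsion free $\mu$-semi-stable sheaf with $c_1(E)=\rk(E)\delta$ and
$\ch_2(E)=\rk(E)\delta^2/2$. Then $E^{\vee\vee}\in\cH(S)$.
Moreover $\cH(P_y)=\cH_X$ for every $y\in Y$.
\end{prop}

\begin{proof}
(1) Put $H=E^{\vee\vee}$. The sheaf $H\otimes S^\vee$ is reflexive and
$\mu$-semi-stable with $c_1=0$. Its $\ch_2$ is the effective class
$\rk(S)\ch_2(H/E)$. By Bogomolov's inequality this class has degree $0$.
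So $H\otimes S^\vee$ is a successive extension of elements of $\Pic^0(X)$.
In particular $H$ is locally free, $\ch(H)=\rk(H)e^\delta$, and there is a
nonzero map $S\otimes\xi\to H$.

Since $S$ is $\mu$-stable and locally free, this map is injective with
torsion free cokernel $E_1$. If $E_1\neq0$, then $E_1$ is $\mu$-semi-stable
with $\ch(E_1)=\rk(E_1)e^\delta$. By induction on the rank,
$E_1^{\vee\vee}\in\cH(S)$. Then $E_1$ and $E_1^{\vee\vee}$ have the same
Chern character, so they coincide. Thus $H\in\cH(S)$.

(2) By (1), every $P_{y'}$ has the form $P_y\otimes\xi$. Conversely, let
$S=P_y\otimes\xi$. Since $\cF(S)\neq0$, the bundle $P_{y'}^\vee\otimes S$
has nonzero cohomology for some $y'$. This bundle is a successive extension
of elements of $\Pic^0(X)$, and there are no extensions between distinct
elements. So it has a nonzero direct summand which is a successive
extension of copies of $\cO_X$. Hence $\Hom(P_{y'},S)\neq0$, and
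$S\cong P_{y'}$ by stability.
\end{proof}

\begin{thm}\label{thm:0}
Let $X$ and $Y$ be abelian varieties of dimension $g\geq3$, with arbitrary
polarizations, and let $\cP$ be a locally free Fourier--Mukai kernel on
$X\times Y$. For all $a,b\geq1$, the functor $\cG[-1]$ induces isomorphisms
\[
 \cM_X(av_0-b\omega)\cong\cM_Y(bw_0-a\omega),\qquad
 M_X(av_0-b\omega)\cong M_Y(bw_0-a\omega).
\]
They identify the stable loci, which are not empty. These spaces do not
depend on the polarizations.
\end{thm}

\begin{proof}
By Proposition \ref{prop:flat}, $\cM^\flat_X(a,b)$ and $\cM^\flat_Y(b,a)$
are the whole stacks. Proposition \ref{prop:dual} gives the isomorphism of
stacks, and hence that of the schemes which corepresent them.
The stability of a pair does not involve the polarization.
\end{proof}

\begin{ex}\label{ex:dekker}
Let $\cP$ be the Poincar\'e bundle. On an abelian surface with a general
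polarization, $M_X(2-3\omega)$ is deformation equivalent to
$M_X(1-6\omega)=\widehat X\times\Hilb^6_X$ [Y2].

Now let $g\geq3$. For $n\leq3$, the commuting $g$-tuples of $n\times n$
matrices form an irreducible variety [G]. So the stack of sheaves of length
$n$ is irreducible of dimension $(g-1)n$. The pairs of type $(2,3)$ form a
vector bundle of rank $6$ over the product of two such stacks, and the
semi-stable ones are stable. Hence $M_X(2-3\omega)$ is irreducible of
dimension
\[
 5(g-1)+6+1=5g+2 .
\]
Since $\dim M_X(1-6\omega)\geq7g$, the two spaces are not deformation
equivalent.
\end{ex}

\section{The case of degree $1$}

\subsection{The isomorphisms}

In this section we assume that $\NS(X)=\mathbb ZL$ with $L$ ample. We write
$\delta(P_y)=(p/q)L$ with $q>0$ and $(p,q)=1$. The twisted degree of a sheaf
$F$ with $c_1(F)=dL$ is
\[
 \deg_P(F):=qd-p\rk(F)\in\mathbb Z .
\]
We may test $\mu$-stability with $\deg_P/\rk$. In particular, a semi-stable
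sheaf of positive rank and twisted degree $1$ is $\mu$-stable.

Let $G$ be a simple semi-homogeneous bundle with
$\epsilon:=\deg_P(G)=\pm1$. We put $\Psi:=\cG$ if $\epsilon=1$, and
$\Psi:=\cF$ if $\epsilon=-1$. By \eqref{eq:index}, $G':=\Psi(G)$ is a vector
bundle. It is simple with $\dim\Ext^1(G',G')=g$, so it is semi-homogeneous.

\begin{thm}\label{thm:1}
Let $\ell\geq1$ be such that $v:=\epsilon(\ch(G)-\ell v_0)$ has positive
rank, and put $v':=\ch(G')-\ell\omega$.
\begin{enumerate}
\item If $\epsilon=1$, then $\cG$ induces an isomorphism from a union of
connected components of $M_X(v)$ onto $M_Y(v')$.
\item If $\epsilon=-1$, then the same holds for $\cF[-1]$.
\item If $g=3$, then in both cases this union is all of $M_X(v)$.
Thus $M_X(v)\cong M_Y(v')$.
\end{enumerate}
\end{thm}

We prove (1) and (2) here, and (3) in the next subsection.

\begin{lem}\label{lem:orbit}
The bundles $\Psi(G\otimes\xi)$ with $\xi\in\Pic^0(X)$ are exactly the
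bundles $G'\otimes\eta$ with $\eta\in\Pic^0(Y)$.
\end{lem}

\begin{proof}
Each $\Psi(G\otimes\xi)$ is a simple semi-homogeneous bundle with Chern
character $\ch(G')$. By Proposition \ref{prop:flat}, the points of
$M_Y(\ch G')$ are the $G'\otimes\eta$. So this space is irreducible of
dimension at most $g$. The resulting morphism $\Pic^0(X)\to M_Y(\ch G')$ has
finite fibres, because $G\otimes\xi\cong G$ implies
$\xi^{\otimes\rk G}\cong\cO_X$. Hence it is surjective.
\end{proof}

By Proposition \ref{prop:flat} and Lemma \ref{lem:orbit}, the points of
$M_Y(v')$ are the kernels of the surjections $\psi:\Psi(G_1)\to N$, where
$G_1=G\otimes\xi$ and $N\in\cT_Y$ has length $\ell$. All these kernels are
$\mu$-stable.

Write $N=\Psi(H)$ with $H\in\cH_X$. Then an arbitrary map
$\psi:\Psi(G_1)\to N$ is $\Psi(\phi)$ for a unique map
\[
 \phi:H\to G_1\quad(\epsilon=1),\qquad\quad
 \phi:G_1\to H\quad(\epsilon=-1).
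\]
The map $\psi$ is surjective if and only if the following holds.
\begin{itemize}
\item[$(*)$] For $\epsilon=1$, no nonzero subobject of $H$ lies in
$\ker\phi$. For $\epsilon=-1$, no proper subobject of $H$ contains
$\phi(G_1)$.
\end{itemize}

\begin{lem}\label{lem:coker}
Condition $(*)$ holds if and only if $\phi$ is injective and
$E:=\coker\phi$ is torsion free and $\mu$-stable.
\end{lem}

\begin{proof}
Suppose that $\phi$ is injective and $E$ is $\mu$-stable. For $\epsilon=1$,
$(*)$ is clear. For $\epsilon=-1$, a proper subobject containing $\phi(G_1)$
would give a nonzero torsion free quotient of $E$ of twisted degree $0$.
This is impossible, since $\deg_P(E)=1$.

Conversely assume $(*)$, and let $I\neq0$ be the image of $\phi$.

(1) Let $\epsilon=1$. Since $I$ is a quotient of $H$, $\deg_P(I)\geq0$.
Since $\rk I\leq\rk H<\rk G_1$, the saturation $\bar I$ of $I$ in $G_1$ has
$\deg_P(\bar I)\leq0$. So both degrees are $0$. By Lemma \ref{lem:sub},
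$\ker\phi$ is a subobject, and hence it is zero. Then $I$ is locally free
and agrees with $\bar I$ in codimension $1$, so $I=\bar I$. Thus $E$ is
torsion free. A nonzero torsion free quotient of $E$ is a quotient of $G_1$,
so its twisted degree is at least $1$. Hence $E$ is $\mu$-stable.

(2) Let $\epsilon=-1$. If $\rk I<\rk G_1$, then $\deg_P(I)\geq0$ by the
stability of $G_1$. The saturation of $I$ in $H$ is then a subobject by
Lemma \ref{lem:sub}. It is proper because $\rk G_1<\rk H$, and this
contradicts $(*)$. So $\phi$ is injective.

Let $E_1\neq0$ be a torsion free quotient of $E$. Then $\deg_P(E_1)\geq0$.
If equality held, $\ker(H\to E_1)$ would be a proper subobject containing
$I$. Hence $\deg_P(E_1)\geq1$. Applying this to $E$ modulo torsion, we see
that the torsion of $E$ has codimension at least $2$. It vanishes, because
$E$ has a locally free resolution of length $1$. The same inequality now
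shows that $E$ is $\mu$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (1) and (2)]
In the situation of Lemma \ref{lem:coker}, we have $\cG(E)=\ker\psi$ for
$\epsilon=1$ and $\cF(E)[-1]=\ker\psi$ for $\epsilon=-1$. So every point of
$M_Y(v')$ is the transform of a point of $M_X(v)$. The sheaves whose
transform is a stable sheaf form an open subscheme of $M_X(v)$, and this
subscheme is therefore isomorphic to $M_Y(v')$. It is closed because
$M_Y(v')$ is projective.
\end{proof}

\subsection{Threefolds}

Let $g=3$. It remains to find a presentation as in Lemma \ref{lem:coker}
for every $E\in M_X(v)$. We use tilt stability [BMT].

All rational Hodge classes on $X$ are polynomials in $L$. For
$F\in\mathbf D(X)$ and $\beta\in\mathbb R$, we write
\[
 e^{-\beta L}\ch(F)=\sum_{i=0}^3e_i^\beta(F)\frac{L^i}{i!},
 \qquad e_i:=e_i^0,\qquad \mu:=e_1/e_0 .
\]
The abelian category $\Coh^\beta$ is generated by the torsion sheaves, the
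$\mu$-semi-stable sheaves with $\mu>\beta$, and the shifts $F[1]$ of the
$\mu$-semi-stable sheaves with $\mu\leq\beta$. We have $e_1^\beta\geq0$ on
it. For $\alpha>0$ put
\[
 \nu_{\alpha,\beta}:=\frac{e_2^\beta-\alpha^2e_0}{2e_1^\beta},
\]
with the value $+\infty$ if $e_1^\beta=0$. An object $F$ is
$\nu$-(semi-)stable if $\nu(F')<\nu(F/F')$ (resp.\ $\leq$) for all
$0\neq F'\subsetneq F$ in $\Coh^\beta$. We need the following results.

\begin{itemize}
\item[(T1)] For rational $\beta$, $\Coh^\beta$ is noetherian. An object with
$e_1^\beta=0$ has $e_2^\beta-\alpha^2e_0\geq0$, with equality only if it
lies in $\cT_X$ [BMT, \S3].
\item[(T2)] For an object with $e_1^\beta>0$, stability is an open
condition on $(\alpha,\beta)$ and semi-stability is a closed one
[BMS, App.~B]. Stability of $F$ is constant along each semicircle
$\nu_{\alpha,\beta}(F)+\beta=\text{const}$ [BMS, Lem.~4.3].
\item[(T3)] If $F$ is $\nu$-stable with $e_0\neq0$ and $e_1^2=e_0e_2$, then
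either $F$ is a torsion free $\mu$-semi-stable sheaf, or $H^{-1}(F)$ is such
a sheaf and $H^0(F)\in\cT_X$ [BMS, Cor.~3.11].
\item[(T4)] Every $\nu_{\alpha,\beta}$-semi-stable object on an abelian
threefold satisfies
\[
 Q_{\alpha,\beta}:=\alpha^2(e_1^2-e_0e_2)+(e_2^\beta)^2-e_1^\beta e_3^\beta
 \geq0
\]
([MP], [BMS, Thms.~1.1 and 4.2]).
\end{itemize}

Let $S$ and $T$ be simple semi-homogeneous bundles with $\delta(S)=sL$,
$\delta(T)=tL$ and $s<t$. We put $\alpha_0:=(t-s)/2$ and $\beta_0:=(s+t)/2$.

\begin{prop}\label{prop:wall}
Let $E\in\Coh^{\beta_0}$ be a $\nu_{\alpha_0,\beta_0}$-semi-stable sheaf
with $\ch(E)=b\ch(T)-a\ch(S)$, where $a,b\geq1$. Then there is an exact
sequence
\[
 0\to A\to B\to E\to0
\]
with $A\in\cH(S)$, $B\in\cH(T)$, $\ch(A)=a\ch(S)$ and $\ch(B)=b\ch(T)$.
\end{prop}

\begin{proof}
We write $\nu=\nu_{\alpha_0,\beta_0}$, so that $\nu(E)=0$.

(1) $E$ has a filtration whose factors $F_i$ are $\nu$-stable with
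$\nu(F_i)=0$. Indeed, suppose that a semi-stable object $F$ with $\nu=0$ is
not stable. Then there is $F'\subset F$ with $\nu(F')=\nu(F/F')=0$. By (T1)
we can enlarge $F'$ so that $F/F'$ contains no nonzero object of $\cT_X$.
Then $F'$ and $F/F'$ are semi-stable, again by (T1). Both have smaller
positive $e_1^{\beta_0}$, and this function takes discrete values.
So the process terminates.

(2) Each $\ch(F_i)$ is a positive multiple of $e^{tL}$ or a negative
multiple of $e^{sL}$. The equation $\nu(F_i)=0$ means that
\[
 \ch(F_i)=x_ie^{sL}+y_ie^{tL}+z_iL^3/6
\]
with $x_i,y_i,z_i\in\mathbb Q$. For all $(\alpha,\beta)$, a direct
computation gives
\begin{equation}\label{eq:Q}
 Q_{\alpha,\beta}(F_i)=
 -x_iy_i(t-s)^2\bigl(\alpha^2+(s-\beta)(t-\beta)\bigr)-z_i\,e_1^\beta(F_i).
\end{equation}
The first term vanishes at $(\alpha_0,\beta_0)$, so $z_i\leq0$ by (T4).
Since $\sum z_i=0$, all $z_i$ vanish.

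By (T2), $F_i$ remains stable near $(\alpha_0,\beta_0)$. There the factor
$\alpha^2+(s-\beta)(t-\beta)$ takes both signs. So (T4) and \eqref{eq:Q}
give $x_iy_i=0$. The claim follows from
$e_1^{\beta_0}(F_i)=\alpha_0(y_i-x_i)>0$.

(3) Each $F_i$ lies in $\cH(T)$ or in $\cH(S)[1]$. If $y_i>0$, then $F_i$ is
a torsion free $\mu$-semi-stable sheaf by (T3). By Proposition
\ref{prop:flat} its double dual lies in $\cH(T)$. The two have the same
Chern character, so $F_i\in\cH(T)$.

If $x_i<0$, then $K:=H^{-1}(F_i)$ is torsion free and $\mu$-semi-stable, and
$\ch(K)=-x_ie^{sL}+k\omega$, where $k\geq0$ is the length of $H^0(F_i)$.
By Proposition \ref{prop:flat}, $K^{\vee\vee}\in\cH(S)$. Hence
$\ch(K^{\vee\vee}/K)=-k\omega$, which forces $k=0$ and $K=K^{\vee\vee}$.

(4) For $A\in\cH(S)$ and $B\in\cH(T)$, we have
$\Ext^1(B,A[1])=\Ext^2(B,A)=0$ by \eqref{eq:index}. So the filtration can be
rearranged with the factors in $\cH(T)$ first. This gives a triangle
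$B\to E\to A[1]$, whose cohomology sequence is the desired one. The Chern
characters of $A$ and $B$ are determined because $e^{sL}$ and $e^{tL}$ are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (3)]
Let $E\in M_X(v)$. We take $(S,T)=(P_y,G)$ if $\epsilon=1$, and
$(S,T)=(G,P_y)$ if $\epsilon=-1$. In both cases $s<t<\mu(E)$, and $p/q$ is
one of $s$ and $t$.

(1) $E$ is $\nu_{\alpha,\beta}$-stable for $\beta=p/q$ and all $\alpha>0$.
Indeed, here $e_1^\beta=\deg_P/q$. Let $0\neq F\subsetneq E$ in
$\Coh^\beta$. Then $F$ is a sheaf. If $\deg_P(F)=0$, then $F$ is a torsion
sheaf, which is impossible since $E$ is torsion free. So $\deg_P(F)=1$, and
$\nu(F)<\nu(E/F)=+\infty$.

(2) $E$ is $\nu_{\alpha_0,\beta_0}$-semi-stable. Put $\mu=\mu(E)$ and
\[
 D:=\mu^2-e_2(E)/e_0(E)=(\mu-s)(\mu-t)>0 .
\]
The semicircles of (T2) are $\alpha^2+(\beta-c)^2=(c-\mu)^2-D$. Those in the
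region $\beta<\mu$ are nested and fill this region, and their end points
$u<u'$ satisfy $(\mu-u)(\mu-u')=D$. One of them, say $W$, has end points $s$
and $t$, and it passes through $(\alpha_0,\beta_0)$.

Every larger one has $u<s<t<u'$, so it meets the ray $\beta=p/q$. By (1) and
(T2), $E$ is stable at all points of the region outside $W$. Hence $E$ is
semi-stable on $W$.

(3) By Proposition \ref{prop:wall}, $E$ is the cokernel of an injective map
$H\to G_1$ (if $\epsilon=1$) or $G_1\to H$ (if $\epsilon=-1$). Here
$H\in\cH_X$ has length $\ell$ and $G_1=G\otimes\xi$. By Lemma
\ref{lem:coker}, this map satisfies $(*)$. So the transform of $E$ belongs
to $M_Y(v')$.
\end{proof}

\begin{ex}
Let $L=\Theta$ be a principal polarization. Identify $\widehat X$ with $X$,
and let $\Phi$ be the functor defined by the Poincar\'e bundle. For $q\geq1$,
the equivalence $\Phi\circ(\otimes\,\cO(-q\Theta))\circ\Phi[g]$ sends every
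$\mathbb C_y$ to a vector bundle with Chern character $q^ge^{\Theta/q}$.
Let $\cP$ be its kernel and take $G=\cO_X$. Then $\epsilon=-1$, and $G'$ is
a line bundle because $\chi(P_y)=1$.

Thus for $\ell q>1$, the scheme $\widehat X\times\Hilb^\ell_X$ is a
connected component of $M_X(\ell q^ge^{\Theta/q}-1)$. For $g=3$ it is the
whole moduli space. The case $q=1$ is the analogue of Mukai's theorem on
principally polarized abelian surfaces [Mu2, \S5].
\end{ex}

\begin{ex}
Let $\NS(Y)$ be generated by a polarization $L'$ of type $(1,\dots,1,d)$.
Let $X=\widehat Y$ and let $\cP$ be the Poincar\'e bundle. The bundle
$G=\widehat\cG(L')$ has rank $d$, and $c_1(G)=L$ is the ample generator of
$\NS(X)$. So $\epsilon=1$.

For $1\leq\ell<d$, the scheme $X\times\Hilb^\ell_Y$ is a connected component
of $M_X(de^{L/d}-\ell)$. For $g=3$ it is the whole moduli space.
\end{ex}

\section{More general varieties}

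We return to the setting of 2.1, where $X$ and $Y$ need not be abelian
varieties. Proposition \ref{prop:flat} is no longer available, but the
following remains true.

\begin{thm}\label{thm:general}
For all $a,b\geq1$, the locus $\cM^\flat_X(a,b)$ is open and closed in
$\cM_X(av_0-b\omega)$. Hence $\cG[-1]$ induces an isomorphism between
non-empty unions of connected components of $M_X(av_0-b\omega)$ and
$M_Y(bw_0-a\omega)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:dual} and symmetry, it suffices to prove the first
assertion. Let $\cE$ be a flat family of sheaves
$E_z\in\cM_X(av_0-b\omega)$ over a scheme $Z$ of finite type, and let
$0\in Z$.

(1) The locus is open. Assume that $E_0\in\cM^\flat_X(a,b)$. Since $g\geq3$,
\[
 \mathcal Ext^1(E_0,\cO_X)=\mathcal Ext^2(E_0^{\vee\vee}/E_0,\cO_X)=0 .
\]
Let $K^0\to K^1\to K^2\to\cdots$ be the dual of a locally free resolution of
$\cE$. Its fibre over $0$ is exact at $K^1$. By the local criterion of
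flatness, after shrinking $Z$ the complex is exact at $K^1$ and
$\coker(K^1\to K^2)$ is flat over $Z$. Then $\coker(K^0\to K^1)$ is flat
too. So $\cE^\vee$ is flat over $Z$ with fibres $E_z^\vee$.

As $E_0^\vee$ is locally free, the $E_z^{\vee\vee}$ form a family of vector
bundles near $0$. Such a bundle lies in $\cH_X$ if and only if its image
under $\cF$ lies in $\cT_Y$. This is an open condition.

(2) The locus is closed. We may assume that $Z$ is a smooth curve and
$E_z\in\cM^\flat_X(a,b)$ for $z\neq0$. By (1), the sheaves
$\cF(E_z^{\vee\vee})$ form a flat family over $Z\setminus\{0\}$. After a
finite base change and shrinking around $0$, this family has a filtration
whose factors are the structure sheaves of the graphs of maps
$y_i:Z\setminus\{0\}\to Y$. These maps extend to $Z$.

Thus for general $z$ we get a filtration of $E_z$ whose factors are
subsheaves of $P_{y_i(z)}$ of finite colength. Its flat limit is a filtration
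of $E_0$ whose factors have rank $m$ and slope $\mu_0$. By semi-continuity,
the $i$-th factor has a nonzero map to $P_i:=P_{y_i(0)}$.

We replace the terms of this filtration by their saturations $E^{(i)}$ in
$E_0$. Since $E_0$ is $\mu$-semi-stable, this changes them only in
codimension at least $2$. So $F_i:=E^{(i)}/E^{(i-1)}$ is a torsion free
$\mu$-semi-stable sheaf of rank $m$ and slope $\mu_0$, with a nonzero map to
$P_i$. This map is injective by the stability of $P_i$. The Hilbert
polynomials of the sheaves $P_i/F_i$ add up to the constant $b$. Hence each
$P_i/F_i$ has finite length.

Suppose that $E^{(i-1)}$ is a subsheaf of finite colength of some
$H\in\cH_X$. Since $g\geq3$, we have $\Ext^2(P_i/F_i,H)=0$. So the class of
$E^{(i)}$ in $\Ext^1(F_i,H)$ comes from $\Ext^1(P_i,H)$, and $E^{(i)}$ is
again a subsheaf of finite colength of an object of $\cH_X$.
By induction, $E_0^{\vee\vee}\in\cH_X$.
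\end{proof}

\begin{ex}
For $i=1,\dots,k$ with $k\geq2$, let $\cP_i$ be a locally free
Fourier--Mukai kernel between K3 or abelian surfaces $X_i$ and $Y_i$, whose
restrictions to all fibres are $\mu$-stable. An exterior product of
$\mu$-stable bundles is simple and Hermite--Einstein, hence $\mu$-stable for
the product polarization. So Theorem \ref{thm:general} applies to
$\prod X_i$, $\prod Y_i$ and $\cP_1\boxtimes\dots\boxtimes\cP_k$.
\end{ex}

\end{document}
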